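\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Extension from nonseparable subspaces]{Extension of convex and quasiconvex functions from nonseparable subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A41, 46B26; Secondary 26B25, 03E35, 54G12}
\keywords{convex function, quasiconvex function, extension, nonseparable Banach space, biorthogonal system, diamond principle}

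\begin{abstract}
De Bernardi and Vesel\'y proved that if $Y$ is a closed subspace of a separable Banach space $X$, and $A\subset X$ is an open convex set meeting $Y$, then each continuous convex or quasiconvex function on $A\cap Y$ extends to a function of the same kind on $A$. We show that it is undecidable whether this theorem characterizes separable Banach spaces. It does under Martin's Maximum, whereas under Jensen's $\diamondsuit$ it holds, for all $Y$ and $A$, in a nonseparable space of continuous functions.

In ZFC we prove that, if $Y\ne X$ has an uncountable biorthogonal system, then extension fails for the unit balls of an open dense set of equivalent norms on $X$. In particular, extendability to the whole space does not imply extendability to open convex sets, even for a hyperplane of a Hilbert space. A proper closed subspace of a weakly compactly generated space allows extension to all open convex sets if and only if it is separable.
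\end{abstract}

\maketitle

\section{Introduction}

Recall that a real function on a convex set is {\em quasiconvex} when its sub-level sets are convex. This paper concerns the following nonlinear form of the Hahn--Banach problem. Let $Y$ be a closed subspace of a Banach space $X$, and let $A\subset X$ be an open convex set meeting $Y$. The couple $(X,Y)$ has the {\em $CE(A)$-property} if all continuous convex functions on $A\cap Y$ extend to continuous convex functions on $A$. The {\em $QE(A)$-property} is defined in the same way with quasiconvex functions.

For $A=X$, the convex problem was studied by Borwein, Montesinos and Vanderwerff \cite{BMV}, Vesel\'y and Zaj\'{\i}\v{c}ek \cite{VZ}, and De Bernardi \cite{DB1}. The $CE(X)$-property holds if $Y$ is complemented or $X/Y$ is separable, and it fails for $(\ell_\infty,c_0)$. General sets $A$ are harder to treat, since a projection onto $Y$ need not map $A$ into itself. De Bernardi and Vesel\'y \cite{DV1,DV2} investigated when $CE(X)$ implies $CE(A)$, and proved that it does if $Y$ is separable or $A\cap Y$ has a special form. Following the finite-dimensional results of \cite{DB2}, they showed in \cite{DV3} that $QE(A)$ and $CE(A)$ are equivalent in the present setting. Thus in a separable Banach space both properties hold for all $Y$ and $A$. (For extension from convex bodies, which is a different problem, see \cite{DV4} and its references.)

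These results leave two questions. Does $CE(X)$ always imply $CE(A)$? Can the extension theorem for all $Y$ and $A$ hold in a nonseparable space? To our knowledge, neither has been answered. We show that the answer to the first is negative, and that the answer to the second depends on the axioms of set theory.

Section~\ref{S:prel} recalls the results that we use. In Section~\ref{S:neg} we describe an obstruction to extension which is unrelated to complementability. It occurs for a hyperplane of a renormed Hilbert space, and for the usual unit ball of suitable nonseparable $L_p$-spaces with $p\neq2$. It is in fact typical (Theorem~\ref{T:generic}).

\smallskip\noindent
{\em If $Y\ne X$ has an uncountable biorthogonal system, then for an open dense set of equivalent norms on $X$ the open unit ball $A$ has the following property: some continuous convex function on $A\cap Y$ is not even majorized by a quasiconvex function on $A$.}
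\smallskip

Section~\ref{S:pos} contains our main positive result (Theorem~\ref{T:diamond}).

\smallskip\noindent
{\em Assume $\diamondsuit$. There is a nonseparable Banach space $X$ such that $(X,Y)$ has the $CE(A)$- and $QE(A)$-properties for every closed subspace $Y$ and every open convex set $A$ meeting $Y$.}
\smallskip

The space is $C_0(K)$ for a scattered locally compact space $K$, which is built in the Appendix. The construction belongs to the tradition of Ostaszewski's space \cite{Os} and of the Banach spaces without uncountable biorthogonal systems due to Kunen (see \cite{Ne}), Shelah \cite{Sh}, and L\'opez-Abad and Todor\v{c}evi\'c \cite{LT}. We need two further features. The first is that every separable subspace lies in a complemented separable subspace. The second is that any countably many weak$^*$ compact subsets of $X^*$ can be described by means of one compact metric space. This metric space replaces the dual ball in a nearest point argument, modelled on Veech's proof of Sobczyk's theorem \cite{Ve}. The idea of extending convex functions by lifting families of functionals goes back to \cite{BMV}.

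In Section~\ref{S:appl} we determine, in ZFC, the subspaces of weakly compactly generated (WCG) spaces that allow extension to all open convex sets. Using a theorem of Todor\v{c}evi\'c \cite{To}, we also treat arbitrary Banach spaces under Martin's Maximum, and obtain the independence result (Theorem~\ref{T:indep}).

\section{Preliminaries}\label{S:prel}

All spaces are real and all functions are real-valued. We write $B_X$ for the closed unit ball of $X$, and $Y^\perp\subset X^*$ for the annihilator of a subspace $Y$. The notation $C_n\nearrow C$ means that the sets $C_n$ increase and have union $C$. For $s\in\R$ we put $s^\pm=\max\{\pm s,0\}$. The set of equivalent norms on $X$ carries the topology of uniform convergence on bounded sets.

A family $(x_t,f_t)_{t\in T}$ in $X\times X^*$ is a {\em biorthogonal system} if $f_t(x_t)=1$ and $f_t(x_s)=0$ for $s\ne t$. The space $X$ has the {\em separable complementation property} if each of its separable subspaces lies in a complemented separable subspace. WCG spaces have this property. Moreover, their closed subspaces have Markushevich bases, and so the nonseparable ones have uncountable biorthogonal systems (see \cite{HMVZ}).

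\begin{definition}
Let $Y$ be a closed subspace of a Banach space $X$.
\begin{enumerate}[(a)]
\item The couple $(X,Y)$ has the {\em strong extension property} if it has the $CE(A)$- and $QE(A)$-properties for every open convex set $A\subset X$ meeting $Y$.
\item The space $X$ has the {\em universal extension property} if $(X,Z)$ has the strong extension property for every closed subspace $Z$.
\end{enumerate}
\end{definition}

The next theorem is due to De Bernardi and Vesel\'y. Part (a) follows from \cite[Theorems~4.1 and~4.4]{DV3}, part (b) is contained in \cite[Theorem~2.6]{DV1}, and part (c) comes from \cite{DV2} (see also \cite[Theorem~5.4]{DV3}).

\begin{theorem}\label{T:known}
Let $Y$ be a closed subspace of a Banach space $X$, and $A\subset X$ an open convex set meeting $Y$.
\begin{enumerate}[(a)]
\item The $CE(A)$- and $QE(A)$-properties of $(X,Y)$ are equivalent.
\item They hold if and only if, whenever $C_n$ are open convex sets in $Y$ with $C_n\nearrow A\cap Y$, there are open convex sets $D_n$ in $X$ with $D_n\nearrow A$ and $D_n\cap Y\subset C_n$ for all $n$.
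\item Let $Y$ be separable. If $(X,Y)$ has the $CE(X)$-property, or $X$ has the separable complementation property, then $(X,Y)$ has the strong extension property.
\end{enumerate}
\end{theorem}

For set theory we refer to \cite{Je}. Jensen's principle $\diamondsuit$ is consistent with ZFC, and so is Martin's Axiom with the negation of the Continuum Hypothesis (MA$+\neg$CH). Martin's Maximum (MM) is consistent relative to a supercompact cardinal. We use the last two axioms only through the following results of Todor\v{c}evi\'c \cite{To}; see also \cite[Theorem~2.3]{Ko}.

\begin{theorem}\label{T:Tod}
Under {\rm MM}, every nonseparable Banach space has an uncountable biorthogonal system. Under {\rm MA$+\neg$CH}, this holds for every nonseparable space $C(S)$ with $S$ compact and zero-dimensional.
\end{theorem}

\section{An obstruction to extension}\label{S:neg}

Let us call an open convex set $A\subset X$ that meets $Y$ {\em bad for $Y$} if there is a continuous convex function $f$ on $A\cap Y$ such that no quasiconvex function $F\colon A\to\R$, continuous or not, satisfies $F\ge f$ on $A\cap Y$. For such a set both $CE(A)$ and $QE(A)$ fail.

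\begin{lemma}\label{L:obstr}
Let $Y$ be a subspace of a normed space $(X,|\cdot|)$, let $T\subset[0,1]$ be uncountable, and let $\kappa>1$. Suppose that there are continuous seminorms $r_1\ge r_2\ge\dots$ on $Y$ and points $u_t,v_t\in X$ $(t\in T)$ such that:
\begin{enumerate}[(a)]
\item $\lim_n r_n(y)\le|y|$ for all $y\in Y$;
\item $|u_t|\le1$, $|v_t|\le1$ and $m_{s,t}:=\frac12(u_s+v_t)\in Y$ for all $s,t\in T$;
\item $r_n(m_{s,t})\ge\kappa$ whenever $0<|s-t|\le1/n$.
\end{enumerate}
Then the open unit ball of every norm sufficiently close to $|\cdot|$ is bad for $Y$.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(1,\kappa)$. If a norm is close enough to $|\cdot|$, then a positive multiple $A$ of its open unit ball satisfies
$$
\{x:|x|\le1\}\subset A\subset\{x:|x|<\vartheta\}.
$$
It suffices to show that $A$ is bad for $Y$. Put
$$
f(y):=\sum_{n=1}^\infty\bigl(r_n(y)-\vartheta\bigr)^+\qquad(y\in A\cap Y).
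$$
By (a), each point of $A\cap Y$ belongs to one of the open sets $\{r_n<\vartheta\}$, on which all terms from the $n$-th on vanish. Hence $f$ is finite, continuous and convex.

Let $F\colon A\to\R$ be quasiconvex, with $F\ge f$ on $A\cap Y$. Since $T$ is uncountable, there are $k\in\N$ and an infinite set $T_0\subset T$ such that $F(u_t)\le k$ and $F(v_t)\le k$ for $t\in T_0$. For every $n$ we can find $s,t\in T_0$ with $0<|s-t|\le1/n$, and then
$$
k\ge F(m_{s,t})\ge f(m_{s,t})\ge n(\kappa-\vartheta).
$$
This is impossible for large $n$.
\end{proof}

For a bounded function $w$ on $T$ let
$$
o_n(w):=\sup\{|w(s)-w(t)|:\ s,t\in T,\ |s-t|\le1/n\}.
$$
If $w\in c_0(T)$, then $\lim_n o_n(w)\le\|w\|_\infty$. Indeed, for $\epsilon>0$ the set $\{|w|>\epsilon\}$ is finite, so for large $n$ no two of its points are within $1/n$ of each other.

\begin{example}
Let $T=[0,1]$, $X=\ell_2(T)\oplus\R$ and $Y=\ell_2(T)\oplus\{0\}$. The norm
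$$
|(y,a)|:=\max\Bigl\{\tfrac12\|y\|_2,\ \sup_{t\in T}|y(t)-a|\Bigr\}
$$
is equivalent to a Hilbert norm. Lemma~\ref{L:obstr} applies with $r_n=o_n$, $u_t=-v_t=(2e_t,1)$ and $\kappa=2$. So the open unit ball is bad for the hyperplane $Y$, although $(X,Y)$ has the $CE(X)$-property.
\end{example}

\begin{example}
Let $T\subset[0,1]$ be uncountable, $1\le p<\infty$, $p\ne2$, and $X=L_p([0,1]^T)$ with the product Lebesgue measure. Then the usual open unit ball is bad for the hyperplane $Y$ of functions with mean zero.

To see this, let $\xi$ equal $2$ on $[0,\frac13]$ and $-1$ on $(\frac13,1]$. The derivative of $c\mapsto\|\xi+c\|_p^p$ at $0$ is $p(2^{p-1}-2)/3\ne0$. Hence $\kappa:=\|\xi\|_p/\|\xi+c\|_p>1$ for some $c\in\R$. Let $\psi\in L_p[0,1]^*$ be a norm-one function with $\int\xi\psi=\|\xi\|_p$, and let $\xi_t,\psi_t$ be the compositions of $\xi,\psi$ with the $t$-th coordinate. For $y\in Y$ put $\hat y(t)=\int y\psi_t$. Then $\|\hat y\|_\infty\le\|y\|_p$. Also $\hat y\in c_0(T)$, because the functions in $Y$ that depend on finitely many coordinates are dense in $Y$. Now apply Lemma~\ref{L:obstr} with $r_n(y)=o_n(\hat y)$ and $u_t=-v_t=(\xi_t+c)/\|\xi+c\|_p$.
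\end{example}

In general we implant such a configuration near one point of a given unit sphere.

\begin{theorem}\label{T:generic}
Let $Y$ be a proper closed subspace of a normed space $X$, and suppose that $Y$ has an uncountable biorthogonal system. Then there is an open dense set of equivalent norms on $X$ whose open unit balls are bad for $Y$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be an equivalent norm and $\epsilon>0$. It suffices to find a norm $|\cdot|$ that satisfies the assumptions of Lemma~\ref{L:obstr} and $\|\cdot\|\le|\cdot|\le(1+2\epsilon)\|\cdot\|$.

Choose $y_0\in Y$ and $g\in X^*$ with $\|y_0\|=\|g\|=g(y_0)=1$. Then $Px:=x-g(x)y_0$ is a projection onto $\ker g$, and $P(Y)\subset Y$. Take a nonzero $h\in Y^\perp$ and put $H=\ker h$. Since $h\circ P=h$, there is $e\in\ker g$ with $h(e)=1$.

Let $(x_t,f_t)_{t\in T}$ be an uncountable biorthogonal system in $Y$, with each $f_t$ extended to $X$. We may assume that $g(x_t)=0$ for all $t$. Indeed, if $g(x_{t_0})\ne0$, discard $t_0$ and subtract a suitable multiple of $x_{t_0}$ from each of the other vectors. Passing to an uncountable subfamily, we may also assume that both $(x_t)$ and $(f_t)$ are bounded and that $T\subset[0,1]$.

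Define continuous seminorms on $X$ by
$$
p_n(x):=o_n\bigl((f_t(x))_{t\in T}\bigr),\qquad q(x):=\lim_n p_n(x).
$$
By biorthogonality, $p_n(x_s-x_t)=2$ if $0<|s-t|\le1/n$, and $p_n(x_s-x_t)\le1$ otherwise. In particular, $q(x_s-x_t)\le1$ for all $s,t$. Put $w_t=x_t+e$ and
$$
G_0:=\{x\in H: q(x)\le\tfrac12\},\qquad G:=\conv\bigl(G_0\cup\{\pm w_t:t\in T\}\bigr).
$$
Then $G$ is a symmetric convex neighborhood of $0$ in $X$. If a convex combination of points of $G_0$ and points $\pm w_t$ lies in $H$, then the $w_t$'s and the $-w_t$'s have the same total weight. It is therefore a convex combination of points of $G_0$ and points $\frac12(x_s-x_t)\in G_0$. Thus $G\cap H=G_0$. The Minkowski gauge $N$ of $G$ is consequently a continuous seminorm with $N=2q$ on $H$ and $N(w_t)\le1$.

Choose $c>0$ so that $cN(Px)\le\epsilon\|x\|$ on $X$, and set
\begin{align*}
|x|&:=\max\bigl\{\|x\|,\ (1+\epsilon)|g(x)|+cN(Px)\bigr\}&&(x\in X),\\
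r_n(y)&:=(1+\epsilon)|g(y)|+2c\,p_n(Py)&&(y\in Y).
\end{align*}
Then $\|\cdot\|\le|\cdot|\le(1+2\epsilon)\|\cdot\|$. Condition (a) of Lemma~\ref{L:obstr} holds because $P(Y)\subset H$. Take $\delta\in(0,1/c)$ with $\delta\sup_t\|w_t\|\le\epsilon/(1+\epsilon)$, and put
$$
\tau:=\frac{1-c\delta}{1+\epsilon},\qquad u_t:=\tau y_0+\delta w_t,\qquad v_t:=\tau y_0-\delta w_t.
$$
We have $|u_t|\le1$, $|v_t|\le1$ and $m_{s,t}=\tau y_0+\frac\delta2(x_s-x_t)\in Y$. If $0<|s-t|\le1/n$, then $r_n(m_{s,t})=1-c\delta+2c\delta$. So (b) and (c) hold with $\kappa=1+c\delta$.
\end{proof}

\section{A nonseparable space with the universal extension property}\label{S:pos}

Put $K=\omega_1\times\N$ and, for $\alpha<\omega_1$,
$$
L_\alpha=\{\alpha\}\times\N,\qquad K_\alpha=\bigcup_{\beta<\alpha}L_\beta,\qquad K^\alpha=K\setminus K_\alpha.
$$
The letter $\lambda$ always denotes a nonzero countable limit ordinal. Functions on $K_\alpha$ are identified with functions on $K$ that vanish on $K^\alpha$. Elements $\mu\in\ell_1(K)$ are regarded as measures, so that $\mu(V)$ and $\mu(x)$ make sense for sets $V$ and bounded functions $x$. The unit mass at $p$ is denoted by $\delta_p$.

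Given $\lambda$ and a sequence $(V_n)$ of pairwise disjoint subsets of $K_\lambda$, we define
\begin{equation}\label{E:sigma}
\sigma^\pm(\mu):=\sum_{n\in\N}\mu(V_n)^\pm+\sum_{p\in K^\lambda}\mu(\{p\})^\pm\qquad(\mu\in\ell_1(K)).
\end{equation}
These two functions are $1$-Lipschitz and vanish at $0$.

\begin{lemma}\label{L:add}
Let $z\in\ell_1(K_\lambda)$, and let $\eta_j\in\ell_1(K)$ satisfy $\lim_j\eta_j(V_n)=0$ for each $n$. Then $\sigma^\pm(\eta_j+z)-\sigma^\pm(\eta_j)\to\sigma^\pm(z)$.
\end{lemma}

\begin{proof}
For real $s,t$ we have $|(s+t)^\pm-s^\pm-t^\pm|\le\min\{|s|,|t|\}$. Hence
$$
|\sigma^\pm(\eta_j+z)-\sigma^\pm(\eta_j)-\sigma^\pm(z)|\le\sum_n\min\{|\eta_j(V_n)|,|z(V_n)|\},
$$
and the right-hand side tends to $0$ by dominated convergence.
\end{proof}

Suppose that $K$ carries a scattered locally compact Hausdorff topology in which all $K_\alpha$ are open. We then write $X=C_0(K)$ and
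$$
X_\alpha=C_0(K_\alpha)=\{x\in X:\ x=0\text{ on }K^\alpha\}.
$$
By Rudin's theorem \cite{Ru}, $X^*=\ell_1(K)$ and $X_\alpha^*=\ell_1(K_\alpha)$. Each $X_\alpha$ is a proper separable subspace. Every compact set lies in some $K_\alpha$, so every separable subspace of $X$ lies in some $X_\alpha$. In particular, $X$ is nonseparable.

The next proposition contains all the set theory that we need. Its proof is given in the Appendix.

\begin{proposition}\label{P:space}
Assume $\diamondsuit$. There are a topology on $K$ as above and, for each $\lambda$, pairwise disjoint compact open sets $V_n=V_n^\lambda\subset K_\lambda$ $(n\in\N)$ and a map $\pi=\pi_\lambda\colon\N\to L_\lambda$, with the following properties.
\begin{enumerate}[(a)]
\item There is a bounded projection $P_\lambda$ of $X$ onto $X_\lambda$ such that $x-P_\lambda x$ equals $x$ on $K^\lambda$, equals $x(\pi(n))$ on $V_n$, and vanishes elsewhere.
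\item For every countable family of weak$^*$ compact subsets of $X^*$ there are arbitrarily large $\lambda$ such that all members of the family are $\lambda$-full.
\end{enumerate}
Here a set $F\subset X^*$ is called {\em $\lambda$-full} if the following holds, with $\sigma^\pm$ given by \eqref{E:sigma}. Whenever $\mu_j\in F$, $\phi\in\ell_1(K_\lambda)$ and
\begin{equation}\label{E:conv}
\begin{gathered}
\mu_j\to\phi\ \text{ pointwise on }X_\lambda,\\
\sigma^+(\mu_j-\phi)\to a,\qquad\sigma^-(\mu_j-\phi)\to b,
\end{gathered}
\end{equation}
we have $\phi+a\delta_p-b\delta_q\in F$ for all $p,q\in K^\lambda$.
\end{proposition}

Informally, the mass that a sequence in $F$ loses in the limit may be put back at arbitrary points of $K^\lambda$. In the rest of this section $X$ is the space given by Proposition~\ref{P:space}. By (a), it has the separable complementation property.

\begin{lemma}\label{L:dich}
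For each closed subspace $Y\subset X$ there is $\lambda$ such that $Y\subset X_\lambda$ or $Y^\perp\subset\ell_1(K_\lambda)$. In particular, $Y$ or $X/Y$ is separable.
\end{lemma}

\begin{proof}
Choose $\lambda$ such that $F=B_{X^*}\cap Y^\perp$ is $\lambda$-full. Suppose that some $\mu\in F$ does not belong to $\ell_1(K_\lambda)$. The constant sequence $\mu_j=\mu$ satisfies \eqref{E:conv} with $\phi=\mu|_{K_\lambda}$ and $a+b>0$. Thus $\phi+a\delta_p-b\delta_q\in Y^\perp$ for all $p,q\in K^\lambda$. Varying $p$ if $a>0$, and $q$ if $b>0$, we see that each $y\in Y$ is constant on $K^\lambda$. Since $y$ has countable support, $y\in X_\lambda$.

For the last assertion, note that $(X/Y)^*=Y^\perp$ is separable if it is contained in $\ell_1(K_\lambda)$.
\end{proof}

Fix $\lambda$ and $r>0$. With the weak$^*$ topology of $X_\lambda^*$ on the first factor, the space
$$
\Theta:=rB_{\ell_1(K_\lambda)}\times[0,r]^2
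$$
is compact and metrizable. Consider the map
$$
\theta\colon rB_{X^*}\to\Theta,\qquad\theta(\mu):=\bigl(\mu|_{K_\lambda},\sigma^+(\mu),\sigma^-(\mu)\bigr).
$$
For $t=(\phi,s_1,s_2)\in\Theta$, let $a=s_1-\sigma^+(\phi)$, $b=s_2-\sigma^-(\phi)$ and
$$
I(t):=\{\phi+a\delta_p-b\delta_q:\ p,q\in K^\lambda\}.
$$
The map $\theta$ is neither injective nor weak$^*$ continuous. Nevertheless, convergence in $\Theta$ carries enough information for our purposes.

\begin{lemma}\label{L:types}
Let $\mu_j\in rB_{X^*}$ and $\theta(\mu_j)\to t$.
\begin{enumerate}[(a)]
\item If a $\lambda$-full set $F$ contains $\mu_j$ for all large $j$, then $I(t)\subset F$.
\item $\limsup_j\mu_j(x)\le\sup\{\mu(x):\mu\in I(t)\}$ for each $x\in X$.
\item There is $\mu\in I(t)$ such that $\theta(\mu_j-z)\to\theta(\mu-z)$ for each $z\in\ell_1(K_\lambda)$ for which these expressions are defined.
\end{enumerate}
\end{lemma}

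\begin{proof}
Let $\phi,a,b$ be associated with $t$ as above, and put $\eta_j=\mu_j-\phi$. Then $\eta_j\to0$ pointwise on $X_\lambda$; in particular, $\eta_j(V_n)\to0$ for each $n$. Lemma~\ref{L:add} with $z=\phi$ gives $\sigma^+(\eta_j)\to a$ and $\sigma^-(\eta_j)\to b$. So $a,b\ge0$ and \eqref{E:conv} holds. This proves (a).

By Proposition~\ref{P:space}(a), for $x\in X$ we have
\begin{align*}
\eta_j(x)&=\eta_j(P_\lambda x)+\sum_n\eta_j(V_n)\,x(\pi(n))+\sum_{p\in K^\lambda}\eta_j(\{p\})\,x(p)\\
&\le\eta_j(P_\lambda x)+\sigma^+(\eta_j)\sup_{K^\lambda}x-\sigma^-(\eta_j)\inf_{K^\lambda}x.
\end{align*}
The last expression tends to $a\sup_{K^\lambda}x-b\inf_{K^\lambda}x$, and (b) follows.

For (c), take $\mu=\phi+a\delta_p-b\delta_q$ with $p\ne q$. The first coordinates clearly converge. By Lemma~\ref{L:add},
$$
\sigma^+(\mu_j-z)=\sigma^+\bigl(\eta_j+(\phi-z)\bigr)\to a+\sigma^+(\phi-z)=\sigma^+(\mu-z),
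$$
and similarly for $\sigma^-$.
\end{proof}

\begin{theorem}\label{T:diamond}
Assume $\diamondsuit$. Then the nonseparable Banach space $X=C_0(K)$ has the universal extension property.
\end{theorem}

\begin{proof}
Let $Y$ be a closed subspace and $A$ an open convex set meeting $Y$. If $Y$ is separable, Theorem~\ref{T:known}(c) applies. By Lemma~\ref{L:dich}, we may therefore assume that $Y^\perp\subset\ell_1(K_\alpha)$ for some $\alpha<\omega_1$. We verify the condition in Theorem~\ref{T:known}(b).

Let $C_n$ be open convex sets in $Y$ with $C_n\nearrow A\cap Y$. Where $C_n$ is empty we can take $D_n$ empty. So, after renumbering and translating, we may assume that $0\in C_1$. Choose $R>0$ with $\frac1RB_X\subset A$ and $\frac1RB_Y\subset C_1$, and put
\begin{align*}
A^\circ&:=\{\mu\in X^*:\ \mu\le1\text{ on }A\},\\
M_n&:=\{\mu\in RB_{X^*}:\ \mu\le1\text{ on }C_n\},\\
Z&:=Y^\perp\cap2RB_{X^*}.
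\end{align*}
The sets $A^\circ$ and $M_1\supset M_2\supset\dots$ are weak$^*$ compact subsets of $RB_{X^*}$. Fix $\lambda>\alpha$ such that all of them are $\lambda$-full. Consider $\Theta$ and $\theta$ for this $\lambda$ and $r=3R$, and fix a compatible metric on $\Theta$. For $\mu\in RB_{X^*}$ and $n\in\N$ define
$$
h(\mu):=\inf_{z\in Z}\dist\bigl(\theta(\mu-z),\theta(A^\circ)\bigr),\qquad h_n:=\sup_{\mu\in M_n}h(\mu).
$$

\smallskip\noindent{\em Claim 1. The sequence $(h_n)$ decreases to $0$.}

It is clearly nonincreasing. If its limit is positive, there are $\epsilon>0$ and $\mu_j\in M_j$ with $h(\mu_j)>\epsilon$. Passing to a subsequence, we may assume that $\theta(\mu_j)\to t$. Let $\mu\in I(t)$ be as in Lemma~\ref{L:types}(c). By part (a) of that lemma, $\mu\in M_n$ for every $n$, and so $\mu\le1$ on $A\cap Y$. The Hahn--Banach theorem, applied with the gauge of $A$, gives $\ell\in A^\circ$ that agrees with $\mu$ on $Y$. Then $z:=\mu-\ell$ belongs to $Z\subset\ell_1(K_\lambda)$, and $\theta(\mu_j-z)\to\theta(\ell)$. Hence $h(\mu_j)\to0$, a contradiction.

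\smallskip
Now let $\Lambda_n$ be the set of all $\mu-z$ with $\mu\in M_n$, $z\in Z$ and
$$
\dist\bigl(\theta(\mu-z),\theta(A^\circ)\bigr)<h_n+1/n.
$$
These sets decrease and lie in $3RB_{X^*}$. Each element of $M_n$ agrees on $Y$ with an element of $\Lambda_n$.

\smallskip\noindent{\em Claim 2. For each $x\in A$ there is $n$ such that $\nu(x)\le1$ for all $\nu\in\Lambda_n$.}

Otherwise choose $\nu_n\in\Lambda_n$ with $\nu_n(x)>1$. We may assume that $\theta(\nu_n)\to t$. By Claim~1, there are $\ell_n\in A^\circ$ with $\theta(\ell_n)\to t$. Lemma~\ref{L:types}(a), applied to $(\ell_n)$, gives $I(t)\subset A^\circ$. Lemma~\ref{L:types}(b), applied to $(\nu_n)$, then gives $\sup_{\mu\in A^\circ}\mu(x)\ge1$. This is impossible, since $(1+\epsilon)x\in A$ for some $\epsilon>0$.

\smallskip
Let $D_n$ be the interior of the convex set
$$
D_n':=\{x\in A:\ \nu(x)\le1\text{ for all }\nu\in\Lambda_n\}.
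$$
We have $\frac1{3R}B_X\subset D_n'$, and $D_n'\nearrow A$ by Claim~2. If $x\in A$, then $(1+\epsilon)x\in D_n'$ for some $\epsilon>0$ and $n$, whence $x\in D_n$. So $D_n\nearrow A$. Note also that $\nu<1$ on $D_n$ for every $\nu\in\Lambda_n$.

Finally, let $y\in Y\setminus C_n$. There is $y^*\in Y^*$ with $y^*(y)=1$ and $y^*\le1$ on $C_n$. Since $\|y^*\|\le R$, it extends to an element of $M_n$, and hence also to some $\nu\in\Lambda_n$. As $\nu(y)=1$, we get $y\notin D_n$. Thus $D_n\cap Y\subset C_n$, as required.
\end{proof}

\section{Some applications}\label{S:appl}

Our first application needs no additional axioms. It gives the converse of the extension theorem for WCG spaces in \cite{DV2,DV3}, and it covers all reflexive spaces.

\begin{theorem}\label{T:WCG}
Let $Y$ be a proper closed subspace of a WCG Banach space $X$. Then the following assertions are equivalent.
\begin{enumerate}[(i)]
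\item $Y$ is separable.
\item $(X,Y)$ has the strong extension property.
\item The set of equivalent norms on $X$ for whose open unit ball $A$ the couple $(X,Y)$ has the $QE(A)$-property is somewhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:known}(c) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If $Y$ is nonseparable, then it has an uncountable biorthogonal system, and (iii) fails by Theorem~\ref{T:generic}.
\end{proof}

\begin{theorem}\label{T:MM}
Assume {\rm MM}, and let $Y$ be a proper closed subspace of a Banach space $X$. Then $(X,Y)$ has the strong extension property if and only if $Y$ is separable and $(X,Y)$ has the $CE(X)$-property.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{T:known}(c). Conversely, the strong extension property includes $CE(X)$, and it forces $Y$ to be separable by Theorems~\ref{T:Tod} and~\ref{T:generic}.
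\end{proof}

\begin{theorem}\label{T:indep}
The statement
\begin{quote}
a Banach space has the universal extension property if and only if it is separable
\end{quote}
is true under {\rm MM} and false under $\diamondsuit$. Its restriction to the spaces $C(S)$, with $S$ compact and zero-dimensional, is true under {\rm MA$+\neg$CH} and false under $\diamondsuit$. Thus the restricted statement is independent of {\rm ZFC} without any large cardinal assumption.
\end{theorem}

\begin{proof}
Separable spaces have the property by Theorem~\ref{T:known}(c). If a Banach space has an uncountable biorthogonal system, then so does the kernel of any functional of the system. By Theorem~\ref{T:generic}, such a space fails the universal extension property. Both positive assertions now follow from Theorem~\ref{T:Tod}.

Assume $\diamondsuit$, let $X=C_0(K)$ be as in Theorem~\ref{T:diamond}, and let $S$ be the one-point compactification of $K$. Then $S$ is scattered, hence zero-dimensional. The separable complemented subspace $X_\omega$ contains a copy of $c_0$, which is complemented by Sobczyk's theorem. Therefore $C(S)\cong X\oplus\R\cong X$. Since the universal extension property is invariant under isomorphisms, the nonseparable space $C(S)$ has it.
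\end{proof}

The undecidability appears already in codimension one. By Theorems~\ref{T:MM} and~\ref{T:diamond}, a nonseparable Banach space $X$ with a closed hyperplane $Y$ such that $(X,Y)$ has the strong extension property exists under $\diamondsuit$, but not under MM. Let us also record the linear properties of our example.

\begin{corollary}
Under $\diamondsuit$ there is a scattered compact space $S$ such that $C(S)$ is nonseparable, has the separable complementation property, has no uncountable biorthogonal system, and each of its closed subspaces is separable or has a separable quotient space $C(S)/Y$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{P:space}(a), Lemma~\ref{L:dich} and the proof of Theorem~\ref{T:indep}.
\end{proof}

\section*{Appendix: proof of Proposition~\ref{P:space}}

Part A describes a recursive construction of a topology on $K$, which depends on certain choices. These are made in Parts B--D, and the required properties are checked in Part E.

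\medskip\noindent{\bf A. The recursion.}
We define topologies on the sets $K_\alpha$, $1\le\alpha\le\omega_1$, where $K_{\omega_1}=K$. Together with the topology of $K_{\beta+1}$ we define pairwise disjoint compact open sets $U_p\subset K_{\beta+1}$ $(p\in L_\beta)$ with $U_p\cap L_\beta=\{p\}$.

Once these sets are known, we put, for any $x\colon K\to\R$,
$$
(Q_\beta x)(k):=\begin{cases}x(k)&\text{if }k\in K^\beta,\\ x(p)&\text{if }k\in U_p,\ p\in L_\beta,\\ 0&\text{otherwise,}\end{cases}
\qquad P_\beta x:=x-Q_\beta x.
$$
Both maps are linear and continuous for pointwise convergence. Moreover, $\|P_\beta x\|_\infty\le2\|x\|_\infty$, and $P_\beta x=x$ if $x$ vanishes on $K^\beta$.

A set $V\subset K$ is {\em $\beta$-saturated} if $P_\beta1_V=0$. Subsets of $K^{\beta+1}$ are $\beta$-saturated, and so are the sets $U_p$ $(p\in L_\beta)$ and all disjoint unions of $\beta$-saturated sets. A nonempty $\beta$-saturated set meets $K^\beta$.

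A sequence $(V_n)$ of nonempty, pairwise disjoint, compact open subsets of $K_\alpha$ is {\em admissible in $K_\alpha$} if
\begin{itemize}
\item each compact subset of $K_\alpha$ meets only finitely many $V_n$;
\item for each $\beta<\alpha$, all but finitely many $V_n$ are $\beta$-saturated.
\end{itemize}
Let $E_\alpha$ be the linear span of the characteristic functions of the compact open subsets of $K_\alpha$, with $E_0=\{0\}$. We maintain the following conditions for all $\beta<\alpha$.
\begin{enumerate}[(H1)]
\item $K_\alpha$ is a Hausdorff space with a base of compact open sets, and $K_\beta$ is an open subspace of it.
\item $(U_p)_{p\in L_\beta}$ is admissible in $K_{\beta+1}$.
\item $P_\beta(E_\alpha)\subset E_\beta$.
\item $L_\beta$ is dense in $K_\alpha\setminus K_\beta$.
\end{enumerate}

We start with $K_1=L_0$ discrete and $U_p=\{p\}$. For a limit ordinal $\alpha$, the open subsets of the spaces $K_\beta$, $\beta<\alpha$, form a base of $K_\alpha$. The conditions are preserved, since each compact set lies in some $K_\beta$, $\beta<\alpha$.

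To pass from $K_\alpha$ to $K_{\alpha+1}$, where $1\le\alpha<\omega_1$, we take an admissible sequence $(V_n)$ in $K_\alpha$ and a map $\pi\colon\N\to L_\alpha$ all of whose fibres are infinite. For $p\in L_\alpha$ put
$$
U_p:=\{p\}\cup\bigcup\{V_n:\ \pi(n)=p\}.
$$
We declare $K_\alpha$ open. The basic neighborhoods of $p$ are obtained by removing finitely many $V_n$ from $U_p$. Thus $U_p$ is the one-point compactification of a topological sum of compact sets. Each point of $K_\alpha$ has a neighborhood meeting only finitely many $V_n$, so $K_{\alpha+1}$ is Hausdorff. This gives (H1).

A compact subset of $K_{\alpha+1}$ is covered by finitely many $U_p$ $(p\in L_\alpha)$ and a compact subset of $K_\alpha$. Hence it meets only finitely many of these $U_p$. We have $P_\alpha1_{U_p}=0$, while for $\beta<\alpha$
$$
P_\beta1_{U_p}=\sum_{\pi(n)=p}P_\beta1_{V_n}.
$$
Only finitely many of the functions $P_\beta1_{V_n}$ $(n\in\N)$ are nonzero. So $P_\beta1_{U_p}\in E_\beta$ for all $p\in L_\alpha$, and $P_\beta1_{U_p}=0$ for all but finitely many of them. This proves (H2).

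It also proves (H3), because $E_{\alpha+1}$ is spanned by $E_\alpha$ and the functions $1_{U_p}$. Indeed, if $V\subset K_{\alpha+1}$ is compact open and $W=\bigcup\{U_p:p\in V\cap L_\alpha\}$, then $V\setminus W$ and $W\setminus V$ are compact open subsets of $K_\alpha$.

Finally, let $\beta<\alpha$. Each neighborhood of $p\in L_\alpha$ contains a $\beta$-saturated set $V_n$. This open set meets $K_\alpha\setminus K_\beta$, and hence meets $L_\beta$. So (H4) is preserved.

If $\alpha=\beta+1$, we let $(V_n)$ enumerate $(U_p)_{p\in L_\beta}$ and take any $\pi$ with infinite fibres. It remains to choose $(V_n)$ and $\pi$ when $\alpha=\lambda$ is a limit ordinal.

\medskip\noindent{\bf B. A separation property.}
{\em Let $C\subset K_\lambda$ be compact and $\Gamma\subset\lambda$ finite. There is $\beta<\lambda$ such that any two disjoint finite sets $S_0,S_1\subset K_\lambda\setminus K_{\beta+1}$ are contained, respectively, in disjoint nonempty compact open sets $W_0,W_1\subset K_\lambda\setminus C$ that are $\gamma$-saturated for all $\gamma\in\Gamma$.}

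To prove this, take $\beta<\lambda$ with $C\subset K_\beta$ and $\Gamma\subset\beta$. Let $J$ be the set of those $p\in L_\beta$ for which $U_p$ meets $C$ or fails to be $\gamma$-saturated for some $\gamma\in\Gamma$. By (H2), $J$ is finite. Given $S_0$ and $S_1$, we may enlarge them so that both are nonempty. Choose disjoint compact open sets $W_i'\supset S_i$ in $K_\lambda\setminus J$, and put
$$
W_i:=(W_i'\setminus K_{\beta+1})\cup\bigcup\{U_p:\ p\in W_i'\cap L_\beta\}\qquad(i=0,1).
$$
Then $1_{W_i}=1_{W_i'}-P_\beta1_{W_i'}\in E_\lambda$ by (H3), so $W_i$ is compact and open. The sets $W_i$ are disjoint, contain $S_i$ and miss $C$. For $\gamma\in\Gamma$, each of them is a disjoint union of $\gamma$-saturated sets.

\medskip\noindent{\bf C. The sets $V_n$ at a limit stage.}
Let $\Phi$ be the set of finitely supported elements of $\ell_1(K)$ with rational values, and let $\Phi_\lambda=\Phi\cap\ell_1(K_\lambda)$. The sets $\Phi_\lambda\times\N^2$ form a continuous increasing chain of countable sets with union $\Phi\times\N^2$. Hence $\diamondsuit$ provides sets $\Delta^\lambda_{m,k}\subset\Phi_\lambda$ $(m,k\in\N)$, fixed before the recursion, with the following property. For any sets $\Delta_{m,k}\subset\Phi$, there are stationarily many $\lambda$ such that
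\begin{equation}\label{E:guess}
\Delta_{m,k}\cap\Phi_\lambda=\Delta^\lambda_{m,k}\quad\text{for all }m,k\in\N.
\end{equation}

Fix $\lambda$, and assume that the topology of $K_\lambda$ is defined. For $m,k\in\N$, $\psi\in\Phi_\lambda$ and rationals $a,b\ge0$, consider the set
\begin{equation}\label{E:task}
\{\nu\in\Phi_\lambda:\ \psi+\nu\in\Delta^\lambda_{m,k},\ \|\nu^+\|=a,\ \|\nu^-\|=b\}.
\end{equation}
We call it a {\em task} if, for each $\beta<\lambda$, it has an element vanishing on $K_\beta$. We also count $\{0\}$ as a task. List the tasks as $(\mathcal T_i)_{i\in\N}$, each of them infinitely often. Choose compact open sets $O_i\nearrow K_\lambda$ and finite sets $\Gamma_i\nearrow\lambda$.

For $i=1,2,\dots$, apply Part~B with $C=O_i\cup\bigcup_{n\le2i-2}V_n$ and $\Gamma=\Gamma_i$ to obtain $\beta$. Pick $\nu_i\in\mathcal T_i$ vanishing on $K_{\beta+1}$. Let $V_{2i-1}$ and $V_{2i}$ be the sets $W_0$ and $W_1$ corresponding to the supports of $\nu_i^+$ and $\nu_i^-$. The resulting sequence $(V_n)$ is admissible in $K_\lambda$. Defining $\sigma^\pm$ by \eqref{E:sigma}, we have
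\begin{equation}\label{E:nu}
\nu_i=0\ \text{ on }O_i,\qquad\sigma^\pm(\nu_i)=\|\nu_i^\pm\|.
\end{equation}

\medskip\noindent{\bf D. The map $\pi$ at a limit stage.}
For $m\in\N$, let $\Sigma_m$ be the set of all $(\phi,a,b)\in\ell_1(K_\lambda)\times\R^2$ for which there is a sequence $d_k\in\Delta^\lambda_{m,k}$ $(k\in\N)$ such that
\begin{equation}\label{E:wit}
\begin{gathered}
d_k\to\phi\ \text{ pointwise on }C_0(K_\lambda),\\
\sigma^+(d_k-\phi)\to a,\qquad\sigma^-(d_k-\phi)\to b.
\end{gathered}
\end{equation}
Choose a countable {\em norm} dense subset $\Sigma_m^0\subset\Sigma_m$, and fix such a sequence $(d_k)$ for each of its elements. We construct $\pi\colon\N\to L_\lambda$, with infinite fibres, so that
\begin{equation}\label{E:pi}
\liminf_{k\to\infty}\Bigl\|\sum_n(d_k-\phi)(V_n)\,\delta_{\pi(n)}-(a\delta_p-b\delta_q)\Bigr\|=0
\end{equation}
for all $m\in\N$, $(\phi,a,b)\in\Sigma_m^0$ and $p,q\in L_\lambda$.

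We define $\pi$ on longer and longer initial segments of $\N$. In doing so we treat, one after another, the countably many choices of $m$, $(\phi,a,b)$, $p$, $q$ and $j\in\N$. Suppose that $\pi$ is defined on $\{1,\dots,N\}$. By \eqref{E:wit}, there is $k\ge j$ such that the numbers $c_n=(d_k-\phi)(V_n)$ satisfy
$$
\sum_{n\le N}|c_n|<\frac1j,\qquad\Bigl|\sum_nc_n^+-a\Bigr|<\frac1j,\qquad\Bigl|\sum_nc_n^--b\Bigr|<\frac1j.
$$
Take $N'>N$ with $\sum_{n>N'}|c_n|<1/j$. For $N<n\le N'$, put $\pi(n)=p$ if $c_n\ge0$, and $\pi(n)=q$ otherwise. However $\pi$ is continued, the norm in \eqref{E:pi} is at most $6/j$ for this $k$. Between these steps we assign further single values so that every fibre becomes infinite. This completes the recursion.

\medskip\noindent{\bf E. Verification.}
The space $K$ is locally compact and Hausdorff, and each $K_\alpha$ is open. If $p$ is a point of least level in a nonempty set $S\subset K$, then $U_p\cap S=\{p\}$. So $K$ is scattered. Since $E_{\omega_1}$ is dense in $X$, (H3) shows that $P_\lambda$ is a bounded projection of $X$ onto $X_\lambda$. The definition of $Q_\lambda$ now gives part (a) of the proposition.

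To prove (b), let $F_m\subset X^*$ $(m\in\N)$ be weak$^*$ compact, and put
$$
\Delta_{m,k}:=\{d\in\Phi:\ \dist(d,F_m)<1/k\},
$$
where the distance is taken in norm. For $m,k\in\N$, $\psi\in\Phi$ and rationals $a,b\ge0$, let
$$
\mathcal T(m,k,\psi,a,b):=\{\nu\in\Phi:\ \psi+\nu\in\Delta_{m,k},\ \|\nu^+\|=a,\ \|\nu^-\|=b\}.
$$
Consider the following property of $\lambda$: whenever $\beta<\lambda$, $\psi\in\Phi_\lambda$, and a set $\mathcal T(m,k,\psi,a,b)$ has an element vanishing on $K_\beta$, it has such an element in $\Phi_\lambda$. Below each countable ordinal there are only countably many parameters, so the ordinals with this property form a closed unbounded set. Hence there are arbitrarily large $\lambda$ that have this property and satisfy \eqref{E:guess}. We fix one of them and show that each $F_m$ is $\lambda$-full.

\smallskip\noindent{\em Step 1. If a sequence $(\mu_k)$ in $F_m$ satisfies \eqref{E:conv}, then $(\phi,a,b)\in\Sigma_m$.}

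Let $(x_l)$ be a dense sequence in $B_{X_\lambda}$. Fix $k$, and choose $d\in\Phi$ with $\|d-\mu_k\|<1/k$. Write $d=\psi+\nu$, where $\psi\in\Phi_\lambda$ and $\nu$ vanishes on $K_\lambda$. Put $a'=\|\nu^+\|$ and $b'=\|\nu^-\|$. Then $\nu\in\mathcal T(m,k,\psi,a',b')$. By the choice of $\lambda$, the set
$$
\mathcal T:=\mathcal T(m,k,\psi,a',b')\cap\Phi_\lambda
$$
is of the form \eqref{E:task} and is a task.

Let $i\to\infty$ through the indices with $\mathcal T_i=\mathcal T$. By \eqref{E:nu}, the bounded sequence $(\nu_i)$ tends to $0$ pointwise on $X_\lambda$. Thus $(\psi+\nu_i)(x)\to\psi(x)=d(x)$ for $x\in X_\lambda$. Moreover, Lemma~\ref{L:add} and \eqref{E:nu} give
$$
\sigma^\pm(\psi+\nu_i-\phi)\to\sigma^\pm(\psi-\phi)+\|\nu^\pm\|=\sigma^\pm(d-\phi).
$$
For a sufficiently large such $i$, the element $d_k:=\psi+\nu_i$ of $\Delta^\lambda_{m,k}$ therefore satisfies
\begin{gather*}
|(d_k-\mu_k)(x_l)|<2/k\quad(l\le k),\\
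|\sigma^\pm(d_k-\phi)-\sigma^\pm(\mu_k-\phi)|<2/k.
\end{gather*}
The sequence $(d_k)$ is bounded, because $\dist(d_k,F_m)<1$. Hence it satisfies \eqref{E:wit}.

\smallskip\noindent{\em Step 2. If $(\phi,a,b)\in\Sigma_m$, then $\phi+a\delta_p-b\delta_q\in F_m$ for all $p,q\in K^\lambda$.}

Assume first that $(\phi,a,b)\in\Sigma_m^0$ and $p,q\in L_\lambda$. Let $(d_k)$ be the sequence fixed in Part~D. For $x\in X$ we have
$$
(d_k-\phi)(x)=(d_k-\phi)(P_\lambda x)+\sum_n(d_k-\phi)(V_n)\,x(\pi(n)).
$$
The first term tends to $0$ by \eqref{E:wit}. So, by \eqref{E:pi}, a subsequence of $(d_k)$ converges weak$^*$ in $X^*$ to $\phi+a\delta_p-b\delta_q$. This limit belongs to $F_m$, since $\dist(d_k,F_m)\to0$ and $F_m$ is weak$^*$ closed.

By norm density, the conclusion extends to all $(\phi,a,b)\in\Sigma_m$. It then extends to all $p,q\in K^\lambda$, because $L_\lambda$ is dense in $K^\lambda$ by (H4) and $p\mapsto\delta_p$ is weak$^*$ continuous.

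\smallskip
Steps 1 and 2 show that $F_m$ is $\lambda$-full, and the proof is complete. \qed

\end{document}
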